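\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\renewcommand{\d}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\d\overline{\d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{C}P}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Diameter rigidity on Hermitian symmetric spaces]{Diameter rigidity on Hermitian symmetric spaces under positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
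\begin{abstract}
We show that a K\"ahler metric with holomorphic sectional curvature at least $2$ and maximal diameter is symmetric whenever the underlying complex manifold is a Hermitian symmetric space of compact type. On projective space it is therefore the Fubini-Study metric. On other manifolds we find non-homogeneous examples in every dimension $n\geq 3$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,\omega)$ denotes a compact connected K\"ahler manifold of complex dimension $n$. The {\it holomorphic sectional curvature} $H(v)$ of a real unit vector $v$ is the sectional curvature of the plane spanned by $v$ and $Jv$. We study the condition
$$H\geq 2,$$
which holds with equality for the Fubini-Study metric $\omega_{\PP^n}\in 2\pi c_1(\OO(1))$.

\begin{thm}[Tsukamoto \cite{Ts}]\label{tsuk}
If $H\geq 2$, then $\diam(M,\omega)\leq \pi/\sqrt2$.
\end{thm}

Xiong and Yang \cite[Problem 3.5]{XY} asked whether equality characterizes $(\PP^n,\omega_{\PP^n})$. Chu, Lee and Zhu \cite{CLZ} noticed that products of two projective spaces also attain equality. In fact every Hermitian symmetric space of compact type does, once it is scaled so that $\min H=2$ (Example \ref{model}). This leaves two questions: whether these manifolds carry other metrics attaining equality, and whether other manifolds carry any. We answer both.

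\begin{thm}\label{main}
Suppose that $M$ is biholomorphic to a Hermitian symmetric space of compact type, and that $\omega$ is a K\"ahler metric on $M$ with $H\geq2$. If
$$\diam(M,\omega)=\frac{\pi}{\sqrt2},$$
then $\omega$ is a symmetric metric. In particular, if $M=\PP^n$, then $(M,\omega)$ is holomorphically isometric to $(\PP^n,\omega_{\PP^n})$.
\end{thm}

Nothing is assumed about the K\"ahler class, and $M$ may be reducible. The hypothesis on the complex structure cannot be dropped:

\begin{thm}\label{examples}
For every $n\geq3$ there is an irreducible compact K\"ahler $n$-fold with $H\geq2$ and diameter $\pi/\sqrt2$ which is neither Fano nor homogeneous as a complex manifold.
\end{thm}

Under the corresponding lower bound on the bisectional curvature, diameter rigidity was proved by Datar and Seshadri \cite{DS}, after a partial result of Liu and Yuan \cite{LY}. In that case $M=\PP^n$ by the solution of the Frankel conjecture, so Theorem \ref{main} contains their theorem. Under $H\geq2$, the case $M=\PP^n$ was obtained in \cite{CLZ} provided that the volume is not $j^{-n}$ times that of $\omega_{\PP^n}$ for any integer $j\geq2$. Zhu \cite{Zhu}, extending another result of \cite{CLZ}, characterized $(\PP^n,\omega_{\PP^n})$ by the existence of two complex submanifolds at distance $\pi/\sqrt2$ whose dimensions add up to $n-1$.

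Call $p,q\in M$ {\it antipodal} if $d(p,q)=\pi/\sqrt2$. We use one result of \cite{CLZ} (Proposition 1.6 and its proof), which goes back to \cite{LY} for bisectional curvature: {\it if $H\geq2$, every minimizing geodesic between antipodal points $p,q$ is a meridian of an embedded, totally geodesic complex curve $C$, which is a round sphere of curvature $2$ with poles $p,q$.} We call $C$ an {\it extremal sphere}. We do not classify all cases of equality in Theorem \ref{tsuk}, but the following holds in all of them.

\begin{thm}\label{structure}
Suppose $H\geq2$. Let $\gamma$ be a unit speed minimizing geodesic from $p$ to an antipodal point $q$, let $C$ be its extremal sphere, and let $k+1$ be the multiplicity of $q$ as a conjugate point along $\gamma$. Then:
\begin{enumerate}
\item $TM|_C\cong\OO(2)^{k+1}\oplus\OO(1)^{n-k-1}$.
\item $(\nabla_XR)(X,\bar Y,X,\bar Z)=0$ for $X\in T^{1,0}_pC$ and all $Y,Z\in T^{1,0}_pM$.
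\item Near $\gamma'(0)$, the unit initial vectors of minimizing geodesics from $p$ to $q$ form a totally real submanifold of $T_pM$ of real dimension $k+1$.
\end{enumerate}
\end{thm}

The idea of \cite{DS} is that an antipodal pair yields a positive current in $[\omega]$, namely that of Lott \cite{Lott}, with Lelong number at least $2\pi$, and that a monotonicity formula plays this number against the K\"ahler class. The positivity of Lott's current rests on the bisectional curvature, so we run the argument backwards. Part (1) of Theorem \ref{structure} shows that $[\omega]$ contains many currents with Lelong number at least $2\pi$ at any given point $p$. A monotonicity formula turns each of them into a point antipodal to $p$. By part (3) the directions of the resulting geodesics are Zariski dense, and then part (2) gives $\nabla R(p)=0$.

\section{From Lelong numbers to antipodal points}

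We normalize Lelong numbers so that the current of integration on a divisor has Lelong number equal to its multiplicity. Thus a positive current $T=\omega+\ddbar\varphi$ has $\nu(T,p)\geq2\pi$ exactly when $\varphi\leq\log d_p^2+O(1)$ near $p$, where $d_p=d(p,\cdot)$. The proof of the next proposition adapts that of Liu's three circle theorem \cite{Liu}.

\begin{prop}\label{mono}
Suppose $H\geq2$, and let $T=\omega+\ddbar\varphi$ be a positive current with $\nu(T,p)\geq2\pi$. Put $\rho=d_p/\sqrt2$. Then $\{\rho=r\}$ is non-empty for $0<r<\pi/2$, and
$$\Theta(r):=\max_{\rho=r}\varphi-\log\sin^2r$$
is finite and non-decreasing. Consequently $p$ has an antipodal point $q$ with $\varphi(q)>-\infty$.
\end{prop}

\begin{proof}
Let $v=\nabla d_p$ at a point where $d_p$ is smooth. The index lemma, applied to a multiple of $\sin(\sqrt2t)J\gamma'$, gives $\Hess d_p(Jv,Jv)\leq\sqrt2\cot2\rho$. Hence for increasing $\chi$,
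\begin{equation}\label{radial}
\ddbar\chi(\rho)(v,Jv)\leq\tfrac14\big(\chi''+2\cot(2\rho)\chi'\big).
\end{equation}
Fix $r<\pi/2$ and take $\chi=(2-\vep)\log\sin+2\vep\log\cos$. For small $\vep>0$ this is increasing on $(0,r]$, and the right side of \eqref{radial} equals $-1-\vep/2$.

The upper semicontinuous function $\varphi-\chi(\rho)$ tends to $-\infty$ at $p$, so it has a finite maximum on $\{0<\rho\leq r\}$, at a point $x$ say. Suppose $\rho(x)<r$. If $d_p$ is smooth at $x$, then $T\geq0$ forces $\omega+\ddbar\chi(\rho)\geq0$ at $x$, contradicting \eqref{radial}. If it is not, we reach the same contradiction with Calabi's upper barrier $\delta+d_{\gamma(\delta)}$, where $\gamma$ minimizes from $p$ to $x$ and $\delta$ is small. So $\rho(x)=r$. Letting $\vep\to0$ gives $\varphi-\log\sin^2\rho\leq\Theta(r)$ on $\{0<\rho\leq r\}$, which proves the assertions about $\Theta$. Finally, take for $q$ a limit of maximum points of $\varphi$ on $\{\rho=r\}$ as $r\to\pi/2$, and use upper semicontinuity.
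\end{proof}

\begin{ex}[The symmetric case]\label{model}
Let $M$ be an irreducible Hermitian symmetric space of compact type, of rank $r$. Let $\OO(1)$ be the ample generator of its Picard group, and write $K_M^{-1}=\OO(\iota)$. On a big cell $T_pM\subset M$ centred at $p$, the sections of $\OO(1)$ are polynomials of degree at most $r$. Let $\mathcal R$ be the space of those vanishing to order $r$ at $p$. It has the following classical description (see \cite{LM}).
\begin{center}
\small
\begin{tabular}{lccll}
$M$&$n$&$\iota$&$T_pM$&$\mathcal R$ is spanned by\\ \hline
tube type&$n$&$2n/r$&a Jordan algebra&its determinant\\
$Gr(r,r+s)$, $s>r$&$rs$&$r+s$&$r\times s$ matrices&maximal minors\\
$SO(4r+2)/U(2r+1)$&$r(2r+1)$&$4r$&$\Lambda^2\CC^{2r+1}$&maximal Pfaffians\\
Cayley plane, $r=2$&$16$&$12$&half-spinors&ten quadrics
\end{tabular}
\end{center}
Evaluation defines a map $\Pi$ from the complement of the common zeros of $\mathcal R$ in $T_pM$ to $\mathbb P(\mathcal R^*)$. In the four cases, $\Pi$ is respectively constant, the row space, the kernel, and the null line in $\CC^{10}$ annihilating the spinor. So its fibres are open subsets of linear subspaces of dimension $n$, $r^2$, $r(2r-1)$ and $8$. In each case this dimension is $\iota r-n$.

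Now let $M=\prod M_i$ be a product of such spaces, and attach an index $i$ to the above objects. Every K\"ahler class has the form $[\omega]=2\pi\sum a_ic_1(\OO_i(1))$ with $a_i>0$. For $0\neq s_i\in\mathcal R_i$, it contains the current $2\pi\sum a_i[s_i=0]$, whose Lelong number at $p$ is $2\pi\sum a_ir_i$.

Suppose $\omega$ is symmetric. By the polysphere theorem (see \cite{Mok}), every vector is tangent to a totally geodesic product of lines, of which $r_i$ lie in $M_i$ and have curvature $2/a_i$. Hence $\min H=2/\sum a_ir_i$. If $\min H=2$, Proposition \ref{mono} shows that the diameter is $\pi/\sqrt2$.
\end{ex}

\section{The normal bundle of an extremal sphere}

In this section $z$ is the coordinate on $\CC\subset\PP^1$, $\lambda=1+|z|^2$, and $\d,\dbar$ stand for $\d/\d z,\d/\d\bar z$. Let $E$ be a Hermitian holomorphic vector bundle on $\PP^1$. Over $\CC$, let $\nabla,\overline\nabla$ be the components of its Chern connection, and let $A=\nabla\overline\nabla-\overline\nabla\nabla$ be its curvature. Let $S$ be a smooth, complex bilinear, symmetric form on $E|_\CC$ such that $\lambda^2S$ is smooth at infinity in the variables $(1/|z|,\arg z)$. Define an antilinear map $\Sigma$ and a real linear operator $D$ by
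$$\la Y',\Sigma Y\ra=S(Y,Y'),\qquad DY=\nabla\nabla Y-\Sigma Y.$$
We call $(E,S)$ {\it admissible} if every local holomorphic section $Y$ over $\CC$ satisfies
\begin{equation}\label{adm}
\d^2\dbar^2|Y|^2-\re\d^2\big(S(Y,Y)\big)\leq|DY|^2.
\end{equation}
This notion is invariant under translations of $\CC$. If locally $S=\dbar^2\sigma$ with $\sigma$ symmetric, and $P(y)=|y|^2-\re\sigma(y,y)$, then in a holomorphic frame \eqref{adm} reads
\begin{equation}\label{adm2}
\d^2\dbar^2\big(P(Y)\big)\leq\big|\d^2\big(P_{\bar y}(Y)\big)\big|^2,
\end{equation}
with the dual norm on the right. At a zero of $Y$ with $\nabla Y=W$, inequality \eqref{adm} says that $4\la AW,W\ra+2\re S(W,W)\geq0$. Therefore
\begin{equation}\label{SA}
|S(W,W)|\leq2\la AW,W\ra.
\end{equation}

A {\it field} on the ray $z=te^{i\theta}$, $0\leq t\leq\infty$, is a section of $E$ which is smooth in $\arctan t$ and vanishes at $t=0$. Its index is
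$$I_\theta(Y)=\int_0^\infty\Big(|\nabla_tY|^2-\la AY,Y\ra+\re e^{-2i\theta}S(Y,Y)\Big)dt.$$
The associated Jacobi operator is $\mathcal JY=\nabla_t^2Y+AY-e^{2i\theta}\Sigma Y$, which equals $e^{2i\theta}DY$ for holomorphic $Y$. We give fields the real inner product with squared norm $\int|Y|^2\lambda^{-2}dt$. In terms of $\lambda^{-1/2}Y$ and $\arctan t$, the eigenvalue problem of $I_\theta$ is then a regular Dirichlet problem on $[0,\pi/2]$, depending smoothly on $\theta$. We call $(E,S)$ {\it stable} if $I_\theta\geq0$ for all $\theta$.

Suppose now that $H\geq2$ and that $C$ is an extremal sphere. Choose $z$ so that $p=0$, $q=\infty$, and $\log\lambda$ is a potential for $\omega|_C$. Since $C$ is totally geodesic, its normal bundle $N$ is a parallel holomorphic summand of $TM|_C$. Let $E=N\otimes\OO(-1)$. Over $\CC$ we identify $E$ with $N$, the metric being multiplied by $\lambda$. Put $S=\lambda R(\cdot,\d_{\bar z},\cdot,\d_{\bar z})$.

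\begin{prop}\label{geom}
This pair $(E,S)$ is admissible and stable. The null fields of $I_\theta$ are the $N$-valued Jacobi fields on the corresponding meridian which vanish at $p$ and $q$.
\end{prop}

\begin{proof}
For a local potential $\psi$ of $\omega$, consider the K\"ahler cone with potential $\Phi=|w|^2e^\psi$, $w\in\CC^*$. In normal coordinates $x$, after absorbing a pluriharmonic function into $w$,
$$\Phi=|w|^2+|wx|^2-\tfrac14|w|^2\big(R(x,\bar x,x,\bar x)-2|x|^4\big)+O(|x|^5).$$
So the cone has $H\geq0$. For a holomorphic curve $c(z)$ in the cone this gives
\begin{equation}\label{cone}
\d^2\dbar^2(\Phi\circ c)=\d\dbar|c'|^2\leq|\nabla c'|^2,
\end{equation}
and the components of $\nabla c'$ with lowered index are $\d^2(\Phi_{\bar j}\circ c)$.

Choose local holomorphic coordinates $(z,y)$ with $C=\{y=0\}$ and with the $\d/\d y^a$ spanning $N$. Then $\psi_y$ is holomorphic along $C$, so we may arrange that
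$$e^\psi=\lambda+P(y)+O(|y|^3),\qquad P(y)=|y|_E^2-\re\sigma(y,y).$$
The coordinate formula for the curvature gives
$$R(\cdot,\d_{\bar z},\cdot,\d_{\bar z})=\dbar^2(\sigma/\lambda)+2(z/\lambda)\dbar(\sigma/\lambda)=\lambda^{-1}\dbar^2\sigma,$$
so that $S=\dbar^2\sigma$. Apply \eqref{cone} to $c=(w,z,y)=(1,z,\vep Y(z))$. At $\vep=0$ the $y$ directions are orthogonal to the others. Moreover $\d^2(\Phi_{\bar w}\circ c)$ and $\d^2(\Phi_{\bar z}\circ c)$ are $O(\vep^2)$. So the terms of order $\vep^2$ give \eqref{adm2}.

Along a meridian let $\tau$ be arc length, and write the unit tangent as $(u+\bar u)/\sqrt2$. Up to a constant factor, the index form of $M$ on sections of $N$ is
$$\int\Big(|\nabla_\tau Y|_N^2-\tfrac12R(u,\bar u,Y,\bar Y)+\tfrac12\re R(Y,\bar u,Y,\bar u)\Big)d\tau.$$
Since $A=\lambda^{-2}(R(u,\bar u)-1)$, the substitution $t=\tan(\tau/\sqrt2)$ turns this into a positive multiple of $I_\theta(Y)$. The meridians minimize, and the remaining claims follow.
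\end{proof}

In the next four propositions $(E,S)$ is an arbitrary admissible stable pair. Let
$$K=\{V\in H^0(\PP^1,E):V(0)=0,\ DV=0\},\qquad k=\dim_\RR K.$$
The first is a strong maximum principle in the spirit of Bony \cite{Bo}.

\begin{prop}\label{null}
For every $\theta$, restriction identifies $K$ with the null space of $I_\theta$.
\end{prop}

\begin{proof}
Restriction is injective and takes values in the null space, so we need only prove surjectivity. The Cauchy-Riemann equation is $\nabla_\theta Y=it\nabla_tY$. A field on the ray $\theta_1$ extends to a smooth family of fields $\tilde Y$ solving this equation to infinite order at $\theta=\theta_1$. For functions $f$ which are smooth in polar coordinates and decay like $t^{-4}$, together with their $t\d_t$ and $\d_\theta$ derivatives, integration by parts gives
\begin{align*}
4\int_0^\infty t^2\,\d\dbar f\,dt&=(\d_\theta^2+1)\int_0^\infty f\,dt,\\
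4\int_0^\infty t^2\,\d^2f\,dt&=-(\d_\theta^2+1)\int_0^\infty e^{-2i\theta}f\,dt.
\end{align*}
Apply the first identity to $|\nabla_t\tilde Y|^2-\la A\tilde Y,\tilde Y\ra$, which agrees with $\d\dbar|\tilde Y|^2$ to infinite order at $\theta_1$, and the second to $S(\tilde Y,\tilde Y)$. As \eqref{adm} involves only a finite jet, we obtain
\begin{equation}\label{super}
(\d_\theta^2+1)I_\theta(\tilde Y)\leq4\int_0^\infty t^2|\mathcal J\tilde Y|^2dt\qquad\text{at }\theta=\theta_1.
\end{equation}

Let $\kappa$ be the largest nullity of the $I_\theta$, attained at $\theta_0$. For $\theta$ near $\theta_0$ the first $\kappa$ eigenfields span a smooth family of spaces $\mathcal E_\theta$. By solving a linear ODE, choose a frame $Y_1,\dots,Y_\kappa$ of $\mathcal E_\theta$ such that
$$\xi_j:=\nabla_\theta Y_j-it\nabla_tY_j\perp\mathcal E_\theta.$$
Then also $I_\theta(Y_j,\xi_j)=0$. The function $m(\theta)=\sum I_\theta(Y_j)\geq0$ is comparable to the sum of the first $\kappa$ eigenvalues, so $|\mathcal JY_j|\leq Cm\lambda^{-2}$.

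Fix $\theta_1$ near $\theta_0$ and put $s=\theta-\theta_1$. The extension of $Y_j(\theta_1)$ has the form $\tilde Y_j=Y_j-s\xi_j+s^2\chi_j$, with $\chi_j(\theta_1)$ bounded uniformly in $\theta_1$. Thus
$$I_\theta(\tilde Y_j)=I_\theta(Y_j)+s^2I_\theta(\xi_j)+2s^2I_\theta(Y_j,\chi_j)+O(s^3),$$
and \eqref{super} gives
$$m''+2\sum I_\theta(\xi_j)\leq Cm.$$
Since $m(\theta_0)=m'(\theta_0)=0$, it follows that $m=0$ near $\theta_0$. Then $I_\theta(\xi_j)=0$, and so $\xi_j=0$. The set where the nullity is $\kappa$ is therefore open as well as closed, and every null field continues around the circle as a holomorphic family $Y$ of null fields. The Cauchy-Riemann equation shows that $e^{-i\theta}\nabla_tY|_{t=0}$ is constant. So $Y$ is single valued, by uniqueness for the Jacobi equation. Being bounded, it extends to an element of $K$.
\end{proof}

\begin{prop}\label{flat}
If $K=0$, then $A=0$.
\end{prop}

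\begin{proof}
Let $U$ be the open set of points of $\CC$ from which all rays have positive definite index form. By Proposition \ref{null}, $0\in U$. Suppose $z_0\in\d U$. The rays from $z_0$ have non-negative index forms, and one of these is degenerate. Proposition \ref{null}, with the origin moved to $z_0$, gives a holomorphic $V\neq0$ with $V(z_0)=0$ and $DV=0$. On the ray from $0$ through $z_0$, the piecewise smooth field equal to $0$ before $z_0$ and to $V$ afterwards has index zero. This contradicts $0\in U$. Hence $U=\CC$.

So on every straight line the index form is non-negative on compactly supported sections. Take $Y$ parallel of unit length and a cutoff function $\chi$, and add the indices of $\chi(t/L)Y$ and $i\chi(t/L)Y$. This gives $\int\chi(t/L)^2\la AY,Y\ra\,dt\leq C/L$. Since $A\geq0$ by \eqref{SA}, we conclude by letting $L\to\infty$.
\end{proof}

To reduce to this case we divide by $K$. For $V,V'\in K$ we have
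\begin{equation}\label{gram}
\dbar^2\la V',V\ra=S(V,V').
\end{equation}
As $S$ is symmetric, the real function $\im\la V,V'\ra$ is killed by $\dbar^2$ and by $\d^2$. It is thus a polynomial. It is bounded and vanishes at $0$, so
\begin{equation}\label{iso}
\la V,V'\ra\ \text{is real}.
\end{equation}
Let $0\neq V\in K$. By stability $V$ has no zero in $\CC^*$, and by uniqueness for the Jacobi equation $\nabla V(0)\neq0$ and $V(\infty)\neq0$. Hence if $V_a=ze_a$ is a basis of a real subspace $K'\subset K$, the real matrices $G_{ab}=\la V_a,V_b\ra$ and $g_{ab}=\la e_a,e_b\ra$ are positive definite away from $0$ and $\infty$ respectively. So $K'$ generates a holomorphic subbundle $E_{K'}\cong\OO(1)^{\dim K'}$.

Identify $Q=E/E_{K'}$ with $E_{K'}^\perp$. Its curvature is given by
\begin{equation}\label{AQ}
\la A_QY,Y\ra=\la AY,Y\ra+G^{ab}\la Y,\nabla V_a\ra\overline{\la Y,\nabla V_b\ra},
\end{equation}
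and we define
\begin{equation}\label{SQ}
S_Q(Y,Y)=S(Y,Y)-2G^{ab}\la Y,\nabla V_a\ra\la Y,\nabla V_b\ra.
\end{equation}
The two halves of the next proof are modelled on Kiselman's minimum principle \cite{Ki} and Wilking's transversal Jacobi equation \cite{W}.

\begin{prop}\label{quot}
The pair $(Q,S_Q)$ is admissible and stable. If $K'=K$, its index forms are positive definite.
\end{prop}

\begin{proof}
The condition on $S_Q$ at infinity holds because the $V_a$ are smooth and independent there. At the origin, $DV_a=0$ reads $2\nabla e_a+z\nabla\nabla e_a=\bar z\Sigma e_a$. Applying powers of $\nabla$, we get
\begin{equation}\label{pole}
\nabla^je_a(0)=0\qquad(j\geq1).
\end{equation}
So the Taylor series of $\nabla e_a$ is divisible by $\bar z$, and $\nabla e_a=\bar zb_a$ with $b_a$ smooth. The last term of \eqref{SQ} is then $-2|z|^2g^{ab}\la Y,b_a\ra\la Y,b_b\ra$, which is smooth.

By continuity it suffices to check \eqref{adm2} at points $z_0\neq0$. Complete the $V_a$ to a holomorphic frame near $z_0$. By \eqref{iso} and $DV_a=0$ we can choose the symmetric form $\sigma$ with $\dbar^2\sigma=S$ so that $\sigma(y,V_a)=\la y,V_a\ra$ for all $y$. Write $y=y_Q+x^aV_a$ with $y_Q\perp E_{K'}$, and put
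$$\sigma_Q(y,y)=\sigma(y_Q,y_Q)=\sigma(y,y)-G^{ab}\la y,V_a\ra\la y,V_b\ra.$$
Then $\dbar^2\sigma_Q=S_Q$, and
$$P(y)=P_Q(y_Q)+2G_{ab}\im x^a\im x^b.$$
A holomorphic section of $Q$ has a holomorphic lift $Y$, and we may add holomorphic functions to its coordinates $x^a$. In this way we arrange that $\im x^a=c^a|z-z_0|^2+O(|z-z_0|^3)$. At $z_0$, the last term of $P$ then contributes $8G_{ab}c^ac^b\geq0$ to the left side of \eqref{adm2}, and nothing to $\d^2(P_{\bar y}(Y))$. So \eqref{adm2} for $E$ implies \eqref{adm2} for $Q$.

Finally let $Y$ be a field with values in $E_{K'}^\perp$, let the $x^a(t)$ be real, and put $\beta^a=2G^{ab}\re\la Y,\nabla_tV_b\ra$. By \eqref{AQ} and \eqref{SQ}, $I_\theta(Y)=I^Q_\theta(Y)+\int G(\beta,\beta)\,dt$. Since the $V_a$ are Jacobi fields vanishing at $0$, we also have $I_\theta(x^aV_a)=\int G(\dot x,\dot x)\,dt$ and $I_\theta(Y,x^aV_a)=-\int G(\dot x,\beta)\,dt$. Therefore
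$$I_\theta(Y+x^aV_a)=I^Q_\theta(Y)+\int_0^\infty G(\dot x-\beta,\dot x-\beta)\,dt.$$
The form $\beta\,dt$ is smooth on the closed ray, so we may take $\dot x=\beta$. This shows that $I^Q_\theta\geq0$. If $I^Q_\theta(Y)=0$, then $Y+x^aV_a\in K$ by Proposition \ref{null}, and when $K'=K$ this forces $Y=0$.
\end{proof}

\begin{prop}\label{split}
We have $E\cong\OO(1)^k\oplus\OO^{\,\mathrm{rk}E-k}$, and $\dbar S=0$ at $z=0$.
\end{prop}

\begin{proof}
Take $K'=K$. By Propositions \ref{flat} and \ref{quot}, $A_Q=0$. Both terms on the right of \eqref{AQ} are non-negative, so both vanish. Thus $E_K$ is parallel, and $F=E_K^\perp$ is flat and hence trivial. This is the first claim. By \eqref{SA}, $S(F,\cdot)=0$. So for the second claim we may discard $F$ and assume that $E=E_K$.

Let $0\neq c\in K^*$ and take $K'=\ker c$. The quotient is an admissible line bundle of degree one, with a holomorphic frame over $\CC$ of squared norm $1/\ell$, where $\ell=g^{ab}c_ac_b$. Its curvature is $a=\d\dbar\log\ell\geq0$. Average \eqref{adm} for this bundle over $Y$ and $iY$, and use $|\Sigma Y|\leq2a|Y|$. With $W=\nabla Y$ we get
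\begin{align*}
0&\leq|\nabla W|^2+4a^2|Y|^2-\d^2\dbar^2|Y|^2\\
&=(\d\dbar a+2a^2)|Y|^2+4\re\big(\dbar a\,\la W,Y\ra\big)+4a|W|^2.
\end{align*}
Minimizing in $W$ gives $\d\dbar\log a+2a\geq0$ wherever $a>0$. So $\log(a\ell^2)$ is subharmonic on $\CC$. It is bounded above, because $a=O(|z|^{-4})$ and $\ell=O(|z|^2)$. Hence $a\ell^2=\ell\,\d\dbar\ell-|\d\ell|^2$ is constant. Differentiating, we find that $\d^2\ell/\ell$ is holomorphic. It tends to zero at infinity, so $\d^2\ell=0$. Since $\ell$ is real and $\d\ell(0)=0$ by \eqref{pole}, we conclude that $\ell=\ell_0+\ell_1|z|^2$ for constants $\ell_0,\ell_1$.

As $c$ was arbitrary, $G_{ab}=f_{ab}(|z|^2)$ with $f_{ab}$ smooth. Now \eqref{gram} gives $S(e_a,e_b)=f_{ab}''(|z|^2)$, whose first derivatives vanish at the origin.
\end{proof}

\section{Minimizing geodesics between antipodal points}

We return to an extremal sphere $C\subset M$ and the pair $(E,S)$ of Proposition \ref{geom}. Let $\Lambda$ be the set of unit initial vectors of minimizing geodesics from $p$ to $q$. It contains the unit circle $\Gamma=\{e^{\theta J}v_0\}$ of $T_pC$. Put $K_p=\{\nabla V(0):V\in K\}\subset N_p$. By Propositions \ref{geom} and \ref{null}, the Jacobi fields vanishing at both ends of the meridian with initial vector $e^{\theta J}v_0$ are those whose initial derivatives lie in
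\begin{equation}\label{kernel}
e^{\theta J}(\RR Jv_0\oplus K_p).
\end{equation}
We now show that all of them come from minimizing geodesics.

\begin{prop}\label{family}
Near $v_0$, the set $\Lambda$ is a submanifold with $T_{v_0}\Lambda=\RR Jv_0\oplus K_p$.
\end{prop}

\begin{proof}
Rescale so that $H\geq1$ and $d(p,q)=\pi$. For unit vectors $v$ near $\Gamma$ put $x(v)=\exp_p(\pi v/2)$. This is a local diffeomorphism onto $\{d_p=\pi/2\}$, and $d_p,d_q$ are smooth near its image. Let
$$u=d_p+d_q-\pi,\qquad F=u\circ x\geq0.$$
The zero set of $F$ is $\Lambda$, and along $\Gamma$ the null space of $\Hess F$ is \eqref{kernel}. Let $Z$ be the vector field with $dx(Z)=J\nabla d_p$.

We first derive a differential inequality. Let $\gamma$ be the minimizing geodesic from $p$ or $q$ to $x(v)$, and let $r$ be the corresponding distance function. Put
$$\vep=\int_0^r(H(\gamma')-1)\sin^2t\,dt,$$
written $\vep_p$ or $\vep_q$ in the two cases. The function $H-1$ is smooth and non-negative on the unit sphere bundle, so $|dH|^2\leq C(H-1)$. Hence $|R(J\gamma',\gamma')\gamma'-J\gamma'|^2\leq C(H-1)$, and $\sin t\,J\gamma'$ solves the Jacobi equation up to an error of $L^2$ norm $O(\sqrt\vep)$. Comparing it with the Jacobi field with the same initial data gives
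\begin{equation}\label{hopf}
|Z(v)-Jv|^2\leq C\vep_p.
\end{equation}
Pairing it in the index form with itself and with Jacobi fields gives
$$\Hess r(J\nabla r,J\nabla r)\leq\cot r-\vep,\qquad|\Hess r(J\nabla r,\cdot)|\leq|\cot r|+C\sqrt\vep.$$
At $x(v)$ we have $d_p=\pi/2$, $d_q=\pi/2+F$ and $J\nabla d_p=-J\nabla d_q+J\nabla u$. Also $|\nabla u|\leq C|dF|$ near $\Gamma$, because $\la\nabla u,\nabla d_p\ra=|\nabla u|^2/2$. Substituting all this in
$$Z(ZF)=\Hess u(J\nabla d_p,J\nabla d_p)-\Hess d_p(J\nabla d_p,J\nabla u),$$
we find that near $\Gamma$,
\begin{equation}\label{ZZ}
Z(ZF)\leq-\tfrac12F-\tfrac12\vep_p+C|dF|^2.
\end{equation}

Next we remove the non-degenerate directions. Write
$$v=e^{\theta J}\frac{v_0+s+y}{|v_0+s+y|},$$
with $s\in K_p$ and $y$ in the real orthogonal complement of $K_p$ in $N_p$. For small $s$, the function $F(\theta,s,\cdot)$ has a non-degenerate minimum at a point $y(\theta,s)$ near $0$, with value $L(\theta,s)$. We have $0\leq L\leq C|s|^3$, and it suffices to prove that $L=0$ for small $s$. Replace the coordinate $y$ by $y-y(\theta,s)$, keeping $\theta$ and $s$, and write
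$$Z=\d_\theta+\zeta\cdot\nabla+\eta\cdot\d_y,$$
where from now on $\nabla$ is the gradient in $(\theta,s)$. By \eqref{hopf}, $|\zeta|^2\leq C\vep_p$. On $\{y=0\}$ we have $dF=dL$ and $Z(Z(F-L))\geq c|\eta|^2$, while
$$Z(ZL)=\d_\theta(L_\theta+\zeta\cdot\nabla L)+O\Big(|\zeta||\nabla L_\theta|+(|\zeta|+|\eta|)|\nabla L|+|s||\zeta|^2\Big).$$
Integrate \eqref{ZZ} in $\theta$, and absorb the terms containing $\zeta$ and $\eta$. For small $s$ this gives
\begin{equation}\label{L}
\int_0^{2\pi}L\,d\theta\leq C\int_0^{2\pi}\big(|\nabla L|^2+|\nabla L_\theta|^2\big)\,d\theta.
\end{equation}

Let $L^\delta(\theta,s)=L(\theta,\delta s)$ on $S^1\times\{|s|\leq1\}$, and let $m_\delta$ be its $L^1$ norm. The $L^\delta$ are bounded in every $C^j$ as $\delta\to0$, so interpolation gives $\|L^\delta\|_{C^2}\leq Cm_\delta^{9/10}$. By \eqref{L},
$$m_\delta\leq C\delta^{-2}m_\delta^{9/5}.$$
But $m_\delta=O(\delta^3)$, so $\delta^{-2}m_\delta^{4/5}\to0$. Hence $m_\delta=0$ for small $\delta$.
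\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{structure}]
By \eqref{kernel} the multiplicity is $\dim K+1$. Since $TM|_C=\OO(2)\oplus(E\otimes\OO(1))$, part (1) follows from Proposition \ref{split}. As $d\lambda(0)=0$, the same proposition gives $(\nabla_{\bar X}R)(Y,\bar X,Z,\bar X)=0$ for $Y,Z\in N_p$. This identity also holds if $Y$ or $Z$ is tangent to $C$, because $C$ is totally geodesic of constant curvature. Its conjugate is (2). Part (3) follows from Proposition \ref{family}, since $K_p$ is totally real by \eqref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the notation of Example \ref{model}. Let $C$ be any extremal sphere, and let $d_i$ be the degree of $\OO_i(1)$ on $C$. We claim that $d_i\leq r_i$. By Theorem \ref{structure}(1), the pullback of $TM_i$ to $C$ is a sum of line bundles of degree at most $2$. So $\iota_id_i\leq2n_i$. Outside the second row of the table we have $2n_i<\iota_i(r_i+1)$, and the claim follows. For a Grassmannian, $TM_i=\mathcal S^*\otimes\mathcal Q$, where the pullbacks of $\mathcal S^*$ and $\mathcal Q$ are globally generated of degree $d_i$, and $\mathcal S^*$ has rank $r_i$. If $d_i>r_i$, they have summands of degrees at least $2$ and $1$ respectively. Then $TM_i$ has a summand of degree at least $3$, which is impossible. This proves the claim. Since an extremal sphere exists and has area $2\pi$,
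$$\sum a_ir_i\geq\sum a_id_i=1.$$

Now fix an arbitrary point $p\in M$ and $Y,Z\in T_p^{1,0}M$. We claim that the cubic polynomial
$$f(X)=(\nabla_XR)(X,\bar Y,X,\bar Z)$$
vanishes on $T_p^{1,0}M\cong T_pM$. Suppose that it does not. Let $\Pi=(\Pi_i)$, and let $B\subset\prod\mathbb P(\mathcal R_i^*)$ be the closure of its image. Then $\Pi(\{f\neq0\})$ is constructible and dense in the irreducible variety $B$. So there is a multihomogeneous polynomial $h$, of multidegree $(j_i)$ say, with
\begin{equation}\label{open}
\emptyset\neq B\cap\{h\neq0\}\subset\Pi(\{f\neq0\}).
\end{equation}
Multiplying sections, we regard $h\in\bigotimes\mathrm{Sym}^{j_i}\mathcal R_i$ as a non-zero section $s$ of $\bigotimes\OO_i(j_i)$. It vanishes to order $\sum j_ir_i$ at $p$. Choose $0\neq s_i\in\mathcal R_i$. For small $\vep>0$,
$$T=2\pi\vep[s=0]+2\pi\sum(a_i-\vep j_i)[s_i=0]$$
is a positive current in $[\omega]$ with $\nu(T,p)=2\pi\sum a_ir_i\geq2\pi$. By Proposition \ref{mono}, there is a point $q$ antipodal to $p$ at which none of $s,s_i$ vanishes. Evaluation at $q$ defines a point $b\in\prod\mathbb P(\mathcal R_i^*)$ with $h(b)\neq0$.

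Let $X$ be the initial vector of any minimizing geodesic from $p$ to $q$, and let $C$ be its extremal sphere. The section $s_i|_C$ is non-zero and vanishes to order at least $r_i$ at $p$. Hence $d_i=r_i$, the order is exactly $r_i$, and every element of $\mathcal R_i$ restricts to a constant multiple of $s_i|_C$. Reading off these constants at $p$ and at $q$, we see that $\Pi(X)=b$. By Theorem \ref{structure}(1),
$$k+1=c_1(M)\cdot C-n=\sum(\iota_ir_i-n_i).$$
So by Example \ref{model}, $\Pi^{-1}(b)$ is an open subset of a complex linear space of dimension $k+1$. By parts (2) and (3) of Theorem \ref{structure}, $f$ vanishes on a totally real submanifold of this space of real dimension $k+1$. Hence $f$ vanishes on $\Pi^{-1}(b)$, which contradicts \eqref{open}.

Thus $f=0$. By the second Bianchi identity, $\nabla_aR_{b\bar cd\bar e}$ is symmetric in $a,b,d$, and so $\nabla R=0$. Since $M$ is simply connected, $\omega$ is symmetric. We also found that $\sum a_ir_i=1$. If $M=\PP^n$, it follows that $\omega$ is K\"ahler-Einstein and cohomologous to $\omega_{\PP^n}$. The two metrics then differ by an automorphism \cite{BM}.
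\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
We use the fact that K\"ahler reduction does not decrease holomorphic sectional curvature; see \cite{Ko}, and \cite{Zh} for positivity of $H$ on toric manifolds. Indeed, the second fundamental form of a level set of the moment map satisfies $II(JX,JX)=II(X,X)$ and $II(X,JX)=0$ for horizontal $X$. So the correction terms in the formulas of Gauss and O'Neill are both non-negative.

Fix an integer $m\geq2$, and positive numbers $\alpha_j$ with $\alpha_1>m\alpha_3$ and $\alpha_1+\alpha_2+\alpha_3=1$. Let the compact torus $T^3$ act on $\CC^2\oplus\CC^2\oplus\CC^{n-2}\oplus\CC$ by
$$(a,b,c)\cdot(x,y,u,v)=(ax,by,cu,a^mb^{-m}cv).$$
The action is free on the level set
$$|x|^2+m|v|^2=\alpha_1,\qquad|y|^2-m|v|^2=\alpha_2,\qquad|u|^2+|v|^2=\alpha_3.$$
This set lies in the unit sphere, and $T^3$ contains the scalars. So the quotient $M$ is a K\"ahler reduction of $(\PP^{n+2},\omega_{\PP^{n+2}})$ by a two-dimensional torus, and it has $H\geq2$. As a complex manifold it is a $\PP^{n-2}$-bundle over $\PP^1\times\PP^1$.

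The level set contains a point with $x_2=y_2=v=0$, and a point with $x_1=y_1=0$ and $u=0$. Their orbits lie in orthogonal subspaces, so they are at distance $\pi/\sqrt2$ in $\PP^{n+2}$. Every path in $M$ has a horizontal lift of the same length. Hence $\diam M=\pi/\sqrt2$.

The normal bundle of the divisor $\{v=0\}\cong\PP^1\times\PP^1\times\PP^{n-3}$ has degree $-m$ on the second factor. So $TM$ is not globally generated, and $M$ is not homogeneous. On the same curve $c_1(M)$ has degree $2-m\leq0$, so $M$ is not Fano. Finally, a de Rham splitting of the toric manifold $M$ would split its moment polytope. It would therefore divide the weights $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(m,-m,1)$ into two non-empty sets spanning complementary subspaces. This is impossible, since any three of them are independent.
\end{proof}

\begin{rem}
For $n\geq5$ one can instead take $u\in\CC^{n-3}$ and $v\in\CC^2$. Each of $x,y,u,v$ can then be replaced by an orthogonal vector of the same length, so that every point of $M$ has an antipodal point. Thus even maximal radius does not force homogeneity.
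\end{rem}

\end{document}
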